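\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\let\hat\widehat
\let\tilde\widetilde
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\sf\Large Berry-Esseen Bounds for Undirected Graphs}\\ \vspace{.1cm}
{\sf\Large With Dimension Proportional to Sample Size}\\ \vspace{.2cm}
{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
We study simultaneous confidence intervals for the partial correlations of
a $D$-dimensional random vector, without Normality, sparsity or eigenvalue
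conditions. For sub-Gaussian data and all $D\le cn$ we give intervals of
length $O(\sqrt{\log D/n})$ whose joint coverage is within $n^{-1/2}$ of
the nominal level, up to a power of $\log n$. The intervals come from a
bootstrap with complex weights, which cancels the bias to all orders and
also estimates the covariance. A lower bound shows that the range
$D\le cn$ is optimal apart from the value of $c$. For a single partial
correlation, four moments suffice for root-$n$ estimation in the same
range. When the eigenvalues are bounded, we find the logarithm of the
minimax interval length, up to constants, in every dimension.
\end{quote}

\section{Introduction}

One way to estimate a partial correlation graph $G$ is to compute
simultaneous confidence intervals for the partial correlations and to join
two nodes when their interval excludes zero. Wasserman, Kolar and Rinaldo
(2013), henceforth WKR, showed that this does not require Normality or
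sparsity. Their guarantee has the form
\begin{equation}\label{eq:goal}
P(\hat G\subset G)\ge 1-\alpha-r_n .
\end{equation}
For the delta method and the bootstrap, their $r_n$ is $\log D/n^{1/8}$
plus a remainder whose coefficient can be of order $D^4$ when the inverse
covariance is dense. They also give a variant without this remainder, but
its intervals can be long.

We prove (\ref{eq:goal}) with
\[
r_n=\frac{C(\log n)^b}{\sqrt n}\qquad\text{for all } D\le cn,
\]
using intervals of length $O(\sqrt{\log D/n})$. Here $b$ is an absolute
constant, and $c$ and $C$ depend only on a sub-Gaussian constant.

To reach this range we change the estimator, because plug-in estimators
based on an inverse sample covariance can have bias of order $D/n$
(Mammen 1993; Chang, Kuchibhotla and Rinaldo 2023). We average weighted
sample partial correlations, using complex weights that satisfy $\E w=1$
and $\E w^2=\E w^3=\cdots=0$. Consider a term in the Taylor expansion of
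such a statistic. If an observation occurs in it once, the term has mean
zero because the observation is centered. If it occurs more than once, the
term has mean zero because of its weight. So no bias survives.

{\em Contributions.}
\begin{enumerate}
\setlength{\itemsep}{1pt}
\item We prove a Berry-Esseen bound over rectangles, with error $r_n$, for
all the partial correlations jointly when $D\le cn$ (Theorem
\ref{thm:be}). This is the main result.
\item We give a confidence rectangle with two-sided coverage error $r_n$
(Theorem \ref{thm:boot}). It needs no sample splitting or pilot estimator
and takes polynomial time.
\item We show that intervals this short do not exist when $D/n$ exceeds a
constant, and that this constant can be less than one (Theorem
\ref{thm:lower}).
\item Under four moments we estimate one partial correlation at rate
$n^{-1/2}$ when $D\le cn$, and with no first-order loss of efficiency
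when $D=o(n)$ (Theorem \ref{thm:four}).
\end{enumerate}

{\em Related Work.}
Kuchibhotla, Rinaldo and Wasserman (2020) sharpened the simultaneous bounds
of WKR, in the range $D=o(\sqrt n)$. For one regression contrast, Chang,
Kuchibhotla and Rinaldo (2023) reached $D=o(n^{2/3})$, up to logarithms.
Larger dimensions have been treated with $U$-statistics of growing order,
which go back to Robins et al.\ (2008); see also Zhou, Li and Zhang (2021)
and Liu et al.\ (2026). The widest range we know of is that of Chang and
Kuchibhotla (2026). They prove asymptotic Normality for one entry of the
inverse covariance, under four moments, when $D\log^2n=o(n)$. Our
estimators approximate $U$-statistics of the same kind. Theorem
\ref{thm:four} removes the factor $\log^2n$. Theorems \ref{thm:be} and
\ref{thm:boot} cover all entries at once and apply when $D/n$ does not tend
to zero, in which case the higher order terms contribute to the variance.
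Earlier inference in that regime, such as Cattaneo, Jansson and Newey
(2018), rests on a regression model.

Complex Gaussian noise was used by Stefanski (1989) to remove bias in
measurement error models, and our covariance estimator is analogous to that
of Stefanski and Cook (1995). We have not seen our weights used before.
For sums of independent vectors, rates near $n^{-1/2}$ over rectangles are
given by Chernozhukov, Chetverikov and Koike (2023) and, for general
covariances, by Lopes and Masini (2026) and Chernozhukov et al.\ (2026).
Su and Sun (2026) treat martingales.

Kong and Valiant (2018) gave upper and lower bounds for estimating a
residual variance to fixed accuracy when $D>n$. Lu (2026) studies minimax
estimation of linear functionals in a well-conditioned linear model with
$D>n$ proportional to $n$, including a lower bound for Gaussian designs.
Theorem \ref{thm:lower} is a companion to these results, and we claim no
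priority in their regimes. It concerns the detection of an edge and holds
uniformly in $D$ and the kurtosis.

{\em Outline.}
Sections \ref{sec:notation} and \ref{sec:assumptions} fix notation and
assumptions. Section \ref{sec:lower} proves the lower bound and Section
\ref{sec:finite} gives the results under four moments. The main theorems
are in Section \ref{sec:main}, which can be read independently of those
two sections. Section \ref{sec:high} deals with $D>n$, and Section
\ref{sec:conclusion} lists open problems.

\section{Notation}\label{sec:notation}

Let $Y_1,\ldots,Y_n\in\R^D$, $D\ge2$, be iid with mean $\mu$ and invertible
covariance $\Sigma$, and let $\Omega=\Sigma^{-1}$. For a pair $a=(j,k)$ with
$j<k$, the partial correlation is
$\theta_a=-\Omega_{jk}/\sqrt{\Omega_{jj}\Omega_{kk}}$. These form a vector
$\theta\in\R^p$ with $p=D(D-1)/2$. The edges of $G$ are the pairs with
$\theta_a\ne0$. In $\R^{D+1}$ define
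\[
X_i=\bigl(1,\Sigma^{-1/2}(Y_i-\mu)\bigr),\qquad A_i=X_iX_i^T-I,\qquad
u_j=(0,\Sigma^{-1/2}e_j)/\sqrt{\Omega_{jj}} .
\]
Then $\E A_i=0$, $|u_j|=1$ and $\theta_{jk}=-u_j^Tu_k$. Let
\[
J_a=\tfrac12(u_ju_k^T+u_ku_j^T)+\tfrac12\theta_{jk}(u_ju_j^T+u_ku_k^T),
\qquad \psi_a(Y_i)=\tr(J_aA_i),\qquad \Gamma=\Cov(\psi(Y_1)).
\]
The function $\psi$ is the influence function of $\theta$. Thus $\Gamma$ is
the limiting covariance of the sample partial correlations when $D$ is fixed.

We write $|\cdot|$ for the Euclidean norm and $\|\xi\|_r=(\E|\xi|^r)^{1/r}$.
The operator, Frobenius, nuclear and entrywise maximum norms are
$\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_{\max}$.
Inequalities between symmetric matrices refer to the semidefinite order.
The transpose $H^T$ never involves conjugation, and $H^\dagger$ is the
conjugate transpose. A rectangle is a product of intervals. By a net
argument we mean the following standard fact (Vershynin 2010): the norm of
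a real symmetric $d\times d$ matrix $H$ is at most $2\max|u^THu|$, where $u$
runs over a fixed set of at most $9^d$ unit vectors. The constants $c,C>0$
may change from line to line.

\section{Assumptions}\label{sec:assumptions}

{\bf The Assumptions.} The main theorems use only the first of the
following conditions.

(A1) $\E\exp\{t^T\Sigma^{-1/2}(Y-\mu)\}\le\exp(K^2|t|^2/2)$ for all $t\in\R^D$.

(A2) $\E\{t^T(Y-\mu)\}^4\le\kappa\,(t^T\Sigma t)^2$ for all $t\in\R^D$,
where $\kappa\ge3$.

(A3) $\underline\lambda I\le\Sigma\le\overline\lambda I$, where
$0<\underline\lambda<\overline\lambda$.

\noindent Let $\mathcal P$ be the class of distributions that satisfy (A2)
and (A3). The effective sample size for this class is $m=n/\kappa$.

{\bf The Non-Assumptions.} We never require Normality, independent
components, linear conditional means, sparsity or incoherence. In Section
\ref{sec:main} we also drop two conditions of WKR, namely the eigenvalue
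bounds and the sub-Gaussianity of $YY^T$.

{\bf Discussion.} WKR assume in addition that
$\Var\{(Y-\mu)^TQ(Y-\mu)\}\ge c_0\|Q\|_F^2$ for symmetric $Q$. Their
conditions imply (A1). They also imply $\Gamma\ge cI$. Indeed, $x^T\Gamma x$
is such a variance with $Q=\Omega N\Omega$, where
$N_{jk}=x_{jk}/(2\sqrt{\Omega_{jj}\Omega_{kk}})$ for $j<k$. To avoid assuming
$\Gamma\ge cI$, we allow independent Normal noise of size $\eta/\sqrt n$ to
be added to the estimator. One may always take $\eta=1/\log n$. Under the
conditions of WKR one may take $\eta=0$.

\section{Lower Bounds}\label{sec:lower}

In this section we show that an edge cannot be detected at the parametric
rate once $D$ exceeds a multiple of $m$. We use a deterministic version of
the complex weights. They are the reciprocal zeros of a truncated
exponential series, a polynomial studied by Szeg\H{o} (1924).

\begin{lemma}\label{lem:szego}
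For each $N$ there are complex numbers $w_1,\ldots,w_N$ with $|w_i|\le4$
and the following property. If $\xi_1,\ldots,\xi_N$ are iid random vectors
with all moments finite and $f$ is a polynomial of degree at most $N$, then
$\E f(N^{-1}\sum_iw_i\xi_i)=f(\E\xi_1)$.
\end{lemma}

\begin{proof}
Define the $w_i$ by $\prod_i(1-w_it)=\sum_{j\le N}(-Nt)^j/j!$. For
$|t|\le1/4$ the right side differs from $e^{-Nt}$ by at most
$\frac13(e/4)^N<e^{-N/4}\le|e^{-Nt}|$, so it is not zero. Hence $|w_i|\le4$.
Taking logarithms and comparing coefficients gives $\sum w_i=N$ and
$\sum w_i^r=0$ for $2\le r\le N$. The cumulants of order $r$ of
$N^{-1}\sum w_i\xi_i$ are $N^{-r}\sum w_i^r$ times those of $\xi_1$. Up to
order $N$ they are therefore the cumulants of the constant $\E\xi_1$.
\end{proof}

\begin{theorem}\label{thm:lower}
There are $c,C>0$, depending only on $\overline\lambda/\underline\lambda$,
such that the following holds. If $m\ge C$, $D\ge Cm$ and
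\[
0<\epsilon\le c\exp\Bigl(-\frac{C\log m}{\log(D/m)}\Bigr),
\]
then every test $\phi$ satisfies
\[
\sup_{P\in\mathcal P:\,\theta_{12}=0}\E\phi+
\sup_{P\in\mathcal P:\,\theta_{12}=\epsilon}\E(1-\phi)\ge0.9 .
\]
The distributions used satisfy (A1) with $K^2=\kappa/3$. They are Normal
when $\kappa=3$.
\end{theorem}

\begin{proof}
Rescale so that $\underline\lambda\,\overline\lambda=1$. In Steps 1 to 4 we
use $n$ Normal observations and assume that $q=D-2$ is at least a large
multiple of $n$. Terms $o(1)$ refer to $n\to\infty$, uniformly in $q$.

{\em Step 1: the priors.} Fix a large integer $\Lambda\ge4$ and a small
$\tau>0$. Put $\nu=\Lambda q$ and $N=\nu+n$. The last $q$ coordinates of an
observation form a vector $z\sim N(0,\Omega_z^{-1})$, where $\Omega_z$ is
drawn from the Wishart distribution with $\nu$ degrees of freedom and mean
$I$. Let $Z$ be the $n\times q$ matrix of observed values of $z$.
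Independently draw a uniformly distributed $N\times q$ matrix $O$ with
orthonormal columns, and let $x=O(\nu\Omega_z)^{1/2}$.

By conjugacy, given $Z$ the matrix $\nu\Omega_z$ is Wishart with $N$ degrees
of freedom and scale $\Psi=(I+Z^TZ/\nu)^{-1}\le I$. Hence, given $Z$, the
rows $x_i$ of $x$ are iid $N(0,\Psi)$. With the weights of Lemma
\ref{lem:szego}, and an integer $1\le k\le1+\log n$ chosen below, define
\[
T=\frac1N\sum_{i=1}^Nw_ix_ix_i^T,\qquad
\varphi(T)=\sum_{j=0}^{k-1}\{I+\Lambda(T-I)\}^j-\frac1\Lambda I .
\]
Let $\mathcal E=\{\|x\|\le2\sqrt N\}$. Since $q\le N/4$, the Gaussian tail
bound for the operator norm gives $P(\mathcal E^c\mid Z)\le e^{-N/8}$. On
$\mathcal E$ we have $\|T\|\le16$ and $\|\varphi(T)\|\le C^k$. We require
$\epsilon C_1^k\le\delta$, where $C_1$ is large and $\delta\le\min(\tau,1/3)$
is small.

Under hypothesis $h\in\{0,1\}$, draw centered Normal vectors
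$\beta_1,\beta_2\in\R^q$, each with covariance $\tau I/q$, and with
cross-covariance $-h\epsilon1_{\mathcal E}\Re\varphi(T)/q$. An observation is
\[
Y=(\beta_1^Tz+e_1,\ \beta_2^Tz+e_2,\ z),
\]
where $e_1,e_2$ are standard Normal, have correlation $h\epsilon$ and are
independent of $z$. Then $\theta_{12}=h\epsilon$. With prior probability
$1-o(1)$ we have $\|\Omega_z-I\|\le C\Lambda^{-1/2}$ and
$|\beta_1|^2,|\beta_2|^2\le2\tau$. For suitable $\Lambda$ and $\tau$ these
bounds imply (A3).

{\em Step 2: conditioning on $Z$.} The law of $Z$ is the same under both
hypotheses. Let $W=ZZ^T$ and $s_0=\Lambda/(\Lambda-1)$. When
$\|\Omega_z^{-1}\|\le2$, Bernstein's inequality and a net argument give
$\|W-\tr(\Omega_z^{-1})I\|\le C\sqrt{nq}$ with probability $1-o(1)$. Each
diagonal entry of $\Omega_z^{-1}$ is distributed as $\nu/\chi^2_{\nu-q+1}$,
so $\E|\tr(\Omega_z^{-1})/q-s_0|\le Cq^{-1/2}$. Thus, with probability
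$1-o(1)$,
\begin{equation}\label{eq:W}
\|W/q-s_0I\|\le C\sqrt{n/q}\qquad\text{and}\qquad\|W/q\|\le2 .
\end{equation}
Fix such a $Z$ and put $V=I+\tau W/q$. Multiply the first two columns of the
data matrix by $V^{-1/2}$. Given $x$, this yields two standard Normal vectors
in $\R^n$. They are independent if $h=0$. If $h=1$ and $\mathcal E$ holds,
their cross-covariance is $\Re H$, where
\[
H=\epsilon V^{-1/2}\{I-Z\varphi(T)Z^T/q\}V^{-1/2}.
\]
For $C_1$ large, $\|H\|\le\delta$ on $\mathcal E$. Also
$\|dT\|_F\le16N^{-1/2}\|dx\|_F$ on the convex set $\mathcal E$. So there $H$
is a $\delta N^{-1/2}$-Lipschitz function, in Frobenius norm, of the standard
Normal matrix $x\Psi^{-1/2}$.

{\em Step 3: the mean of $H$.} Let $H_0$ be the real symmetric matrix
obtained by putting $T=\Psi$ in $H$. We have
$Z\varphi(\Psi)Z^T=W\varphi((I+W/\nu)^{-1})$. For an eigenvalue $s$ of $W/q$
let $v=(1+s/\Lambda)^{-1}$ and $t=1+\Lambda(v-1)=1-sv$. Summing the geometric
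series gives
\[
1-s\varphi(v)=t^k/v,\qquad\text{where}\qquad
t=\frac{(\Lambda-1)(s_0-s)}{\Lambda+s}.
\]
By (\ref{eq:W}), $\|H_0\|_F^2\le4n\epsilon^2(C_2n/q)^k$ for a constant $C_2$.
Choose $k=\lceil\log n/\log(q/(C_2n))\rceil$. Then $\|H_0\|_F^2\le4\epsilon^2$.

{\em Step 4: the $\chi^2$ distance.} Enlarge the experiment so that we see
two standard Normal vectors in $\R^{2n}$. Let them be independent when $h=0$,
and let their cross-covariance be
$\bigl(\begin{smallmatrix}\Re H&-\Im H\\ \Im H&\Re H\end{smallmatrix}\bigr)$
when $h=1$. Their first halves are the original data. For symmetric $S,S'$ of
norm less than one, the likelihood ratios of $N(0,I+S)$ and $N(0,I+S')$ with
respect to $N(0,I)$ have inner product $\det(I-SS')^{-1/2}$. Let $H'$ be an
independent copy of $H$ given $Z$. Let $\E_{\mathcal E}$ be the expectation
with both copies conditioned on $\mathcal E$. The $\chi^2$ divergence from the
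null of the mixture conditioned on $\mathcal E$ is then
\[
\E_{\mathcal E}\,e^{\Xi}-1,\qquad \Xi=-2\log|\det(I-H^\dagger H')| .
\]
Because $\|H\|_F\le\delta\sqrt n$, Step 2 shows that $\Xi$ is Lipschitz with
constant $C\delta^2\sqrt{n/N}\le C\delta^2$. A standard Normal law conditioned
on a convex set satisfies $\E e^{f-\E f}\le e^{{\rm Lip}(f)^2/2}$ (Ledoux
2001). So $\E_{\mathcal E}e^\Xi\le\exp(\E_{\mathcal E}\Xi+C\delta^4)$.

Let $L=\lceil\log n\rceil$ and
$\Xi_L=2\Re\sum_{j\le L}\tr\{(H^\dagger H')^j\}/j$. On the conditioning event,
$|\Xi-\Xi_L|\le Cn9^{-L}=o(1)$. Each trace is a polynomial of degree at most
$Lk\le N$ in the conjugate of $T$, and likewise in $T'$. Lemma
\ref{lem:szego}, applied to each copy, gives
\[
\E(\Xi_L\mid Z)=2\sum_{j\le L}\tr(H_0^{2j})/j\le4\|H_0\|_F^2\le16\epsilon^2 .
\]
We always have $\|H\|\le\{C(1+\|x\|^2/N)\}^k$, so
$\E(\Xi_L^2\mid Z)\le n^2e^{CLk}$. Since $P(\mathcal E^c\mid Z)\le e^{-N/8}$
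and $Lk\le C\log^2n$, conditioning changes the mean of $\Xi_L$ by $o(1)$. The
divergence is therefore at most $\exp\{16\epsilon^2+C\delta^4+o(1)\}-1$. For
small $\delta$, the two marginal laws of the data are within $0.05+o(1)$ in
total variation. The requirement $\epsilon C_1^k\le\delta$ holds when
$\epsilon\le c\exp\{-C\log n/\log(D/n)\}$.

{\em Step 5: general $\kappa$.} Multiply each observation by an independent
variable that equals $\sqrt{\kappa/3}$ with probability $3/\kappa$ and is zero
otherwise. The covariance does not change, (A2) holds, and (A1) holds with
$K^2=\kappa/3$. With probability tending to one as $m\to\infty$, at most
$\lceil6m\rceil$ observations are nonzero. Apply Steps 1 to 4 with
$\lceil6m\rceil$ in place of $n$.
\end{proof}

\begin{remark}\label{rem:width}
Suppose an interval for $\theta_{12}$ has coverage $1-\alpha$ on
$\mathcal P$. Reject if it excludes zero or has length at least $\epsilon$.
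Theorem \ref{thm:lower} shows that its length is at least $\epsilon$ with
worst-case probability at least $0.9-2\alpha$. When $D/m$ exceeds a large
constant we may take $\epsilon=cm^{-1/4}$. So under (A1), intervals of length
$O(\sqrt{\log D/n})$ require $D\le Cn/K^2$. For large $K$, the condition
$D<n$ is not enough.
\end{remark}

\section{A Finite Sample Method}\label{sec:finite}

Here we assume only four moments and estimate one partial correlation. Let
$V_1,\ldots,V_n\in\R^d$ be iid with $M=\E V_1V_1^T$. Following the authors
cited in the Introduction, estimate the Neumann series of $M^{-1}$ by
\[
\Pi_L=I+\sum_{k=1}^L\frac{(n-k)!}{n!}\sum_{i_1,\ldots,i_k\ {\rm distinct}}
(I-V_{i_1}V_{i_1}^T)\cdots(I-V_{i_k}V_{i_k}^T).
\]
The point of the next bound is that it contains no factorials.

\begin{lemma}\label{lem:var}
Suppose that $\gamma I\le M\le I$, that $\E(u^TV_1)^4\le\kappa|u|^4$ for all
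$u$, and that $\kappa\le n$ and $1\le L\le n$. Put $E_i=V_iV_i^T-M$. For unit
vectors $u,v$,
\[
u^T(\Pi_L-M^{-1})v=-\frac1n\sum_iu^TM^{-1}E_iM^{-1}v+{\rm Rem},
\]
where, with $C$ depending only on $\gamma$,
\[
\E\,{\rm Rem}^2\le C(1-\gamma)^L+\frac{C\kappa}n\sum_{l=2}^L
\Bigl(\frac{C\kappa(d+l)}n\Bigr)^{l-1}.
\]
\end{lemma}

\begin{proof}
Let $B=I-M$. Write $u^T\sum_{k\le L}(B-E)^kv=\sum_{l\le L}f_l(E)$ with $f_l$
homogeneous of degree $l$. Since
$\sum_k\binom kl(1-\gamma)^{k-l}=\gamma^{-l-1}$, we have
$\|\nabla f_l(E)\|_*\le l\gamma^{-l-1}\|E\|^{l-1}$. Let $\tilde f_l$ be the
symmetric multilinear form of $f_l$. Then $u^T\Pi_Lv=f_0+\sum_{l\ge1}U_l$,
where $U_l$ is the $U$-statistic with kernel $\tilde f_l(E_1,\ldots,E_l)$.
The $U_l$ are centered and orthogonal.

By the Cauchy-Schwarz inequality, $\Var\tr(QE_1)\le\kappa\|Q\|_*^2$ for every
matrix $Q$. The constant $f_0$ is within $C(1-\gamma)^L$ of $u^TM^{-1}v$. The
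gradient of $f_1$ is within $C(1-\gamma)^{L/2}$, in nuclear norm, of the
gradient of the stated linear term. These two errors give the first term of
the bound.

For $l\ge2$, $\E U_l^2=\binom nl^{-1}\E\tilde f_l(E_1,\ldots,E_l)^2$, and this
depends only on the covariance of $E_1$. Let $Z,Z_1,\ldots,Z_l$ be iid centered
Gaussian symmetric matrices with that covariance. The projection of $f_l(Z)$
on the $l$th Wiener chaos has second moment
$l!\,\E\tilde f_l(Z_1,\ldots,Z_l)^2$. Using this, then $n!/(n-l)!\ge(n/e)^l$,
and then the Gaussian Poincar\'e inequality,
\[
\E U_l^2\le(e/n)^l\Var f_l(Z)\le(e/n)^l\kappa\,\E\|\nabla f_l(Z)\|_*^2 .
\]
For a unit vector $t$, the variable $t^TZt$ is Normal with variance at most
$\kappa$. A net argument gives
$\E\|Z\|^{2l-2}\le\{C\kappa(d+l)\}^{l-1}$, which completes the proof.
\end{proof}

\begin{theorem}\label{thm:four}
Fix a pair $a$.

(i) There are $c,C>0$, depending only on $\overline\lambda/\underline\lambda$,
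such that for $m\ge C$ some estimator $\tilde\theta_a$ satisfies
\[
\sup_{\mathcal P}\|\tilde\theta_a-\theta_a\|_2\le
\begin{cases}Cm^{-1/2}&\text{if }D\le cm,\\
C\exp\{-c\log m/\log(2+D/m)\}&\text{for every }D.\end{cases}
\]

(ii) Assume only (A2), with $\kappa$ fixed. There are $c(\kappa)>0$ and an
estimator $\tilde\theta_a$ such that, when $D\le c(\kappa)n$ and $n\to\infty$,
\[
\sqrt n(\tilde\theta_a-\theta_a)=\frac1{\sqrt n}\sum_{i=1}^n\psi_a(Y_i)
+O_P\bigl((D/n)^{1/4}\bigr).
\]
\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{lem:var} to the vectors
$V_i=(Y_{2i}-Y_{2i-1})/(2\overline\lambda)^{1/2}$, with
$\gamma=\underline\lambda/\overline\lambda$. Their kurtosis is at most
$(\kappa+3)/2\le\kappa$. Clip the diagonal entries of $\Pi_L$ to $[1,1/\gamma]$
and the others to $[-1/\gamma,1/\gamma]$. On this range the partial correlation
is a Lipschitz function of three entries. If $D\le cm$, take
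$L=\lceil C\log m\rceil$. The sum in Lemma \ref{lem:var} is then bounded, and
the mean squared error is at most $C/m$. In general take
$L=\lfloor c\log m/\log(2+D/m)\rfloor$. The claim is trivial if $L=0$.
Otherwise, for small $c$, the sum is at most $Cm^{1/2}$, and the mean squared
error is at most $C(1-\gamma)^L+Cm^{-1/2}$.

(ii) Let $\tilde Y=(1,Y)$ and $M_1=\E\tilde Y\tilde Y^T$. The lower right block
of $M_1^{-1}$ is $\Omega$, and $\E(u^T\tilde Y)^4\le4\kappa(u^TM_1u)^2$. By the
Paley-Zygmund and Markov inequalities, $(u^T\tilde Y)^2/u^TM_1u$ is at least
$1/2$ with probability at least $1/(16\kappa)$, and exceeds $64\kappa$ with
probability at most $1/(64\kappa)$. Let $Q(u)$ be the upper $1/(32\kappa)$
quantile of $(u^T\tilde Y_i)^2$ among the first $n_1=\lceil\sqrt{nD}\rceil$
observations. Slabs have VC dimension $O(D)$ and $D/n_1\le\sqrt{c(\kappa)}$.
So, for small $c(\kappa)$ and with probability tending to one,
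\[
\tfrac12u^TM_1u\le Q(u)\le64\kappa\,u^TM_1u\qquad\text{for all }u .
\]
Choose any positive definite $M_0$ that satisfies these inequalities in place
of $M_1$. Then $M_0/(128\kappa)\le M_1\le128\kappa M_0$. Apply Lemma
\ref{lem:var}, conditionally on $M_0$, to
$V_i=(128\kappa M_0)^{-1/2}\tilde Y_i$ for $i>n_1$, with $L=\lceil\log^2n\rceil$.
Transforming back gives estimates that satisfy
\[
\frac{\tilde\Omega_{jk}-\Omega_{jk}}{\sqrt{\Omega_{jj}\Omega_{kk}}}
=-\frac1{n-n_1}\sum_{i>n_1}u_j^TA_iu_k+O_P\Bigl(\frac{\sqrt{D+L}}n\Bigr).
\]
Now use the delta method for three entries. Restoring the first $n_1$
observations changes the normalized sum by $O_P(\sqrt{n_1/n})$.
\end{proof}

\section{Increasing Dimension}\label{sec:main}

Throughout this section (A1) holds, $D\le cn$ for a small $c=c(K)$, and
$n\ge n_0(K)$. We write $r_n$ for $C(\log n)^b/\sqrt n$, where $C=C(K)$ and the
absolute constant $b$ may change from line to line.

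\subsection{Preliminary Definitions and Results}

Let $w=2e^{{\rm i}\phi}$, where $\phi$ has density $(1+\cos\phi)/(2\pi)$ on
$[-\pi,\pi]$. Then $\E w=1$ and $\E w^r=0$ for $r\ge2$. So for polynomials $f$
and $g$,
\begin{equation}\label{eq:w}
\E f(w)=f(0)+f'(0),\qquad \E\{f(w)g(w)\}-\E f(w)\,\E g(w)=-f'(0)g'(0).
\end{equation}
From now on $w_1,\ldots,w_n$ are iid copies of $w$, independent of the data,
and $\E_w$ integrates over the weights only. As explained in the Introduction,
every polynomial $f$ in the entries of the matrices $w_iA_i$ satisfies
\begin{equation}\label{eq:zero}
\E f(w_1A_1,\ldots,w_nA_n)=f(0,\ldots,0).
\end{equation}
The method has one parameter $\eta\in[0,1]$, and consists of four steps.
\begin{enumerate}
\item Draw the weights and put $\pi_i=w_i/\sum_jw_j$. Compute
\[
\overline Y^*=\sum_i\pi_iY_i,\quad
\Omega^*=\Bigl\{\sum_i\pi_i(Y_i-\overline Y^*)(Y_i-\overline Y^*)^T\Bigr\}^{-1},
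\quad\theta^*_{jk}=\frac{-\Omega^*_{jk}}{\sqrt{\Omega^*_{jj}}\sqrt{\Omega^*_{kk}}}.
\]
Use principal square roots, and put $\theta^*=0$ if it is undefined. Repeat
this $n$ times independently to get $\theta^{*1},\ldots,\theta^{*n}$, with
average $\overline\theta^*$.
\item Let $\hat\theta=\Re\overline\theta^*+\eta\xi/\sqrt n$, where
$\xi\sim N(0,I_p)$ is independent of everything else.
\item Let $\tilde\Gamma=-\Re\sum_{t=1}^n(\theta^{*t}-\overline\theta^*)
(\theta^{*t}-\overline\theta^*)^T$. Let $\hat\Gamma$ be a positive semidefinite
matrix closest to $\tilde\Gamma$ in $\|\cdot\|_{\max}$, and put
$\hat e_a^2=\hat\Gamma_{aa}+\eta^2$.
\item Let $Z_\alpha$ be the conditional $1-\alpha$ quantile of
$\max_a|\hat W_a|/\hat e_a$, where $\hat W\sim N(0,\hat\Gamma+\eta^2I)$. Output
the rectangle
$\mathcal R=\prod_a[\hat\theta_a-Z_\alpha\hat e_a/\sqrt n,\
\hat\theta_a+Z_\alpha\hat e_a/\sqrt n]$.
\end{enumerate}

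We write $\xi\prec t$ if there is an absolute constant $b$ such that, for each
fixed $r\ge1$ and all large $n$, $\|\xi\|_{r\log n}\le C(\log n)^bt$. Here $C$
and the threshold for $n$ depend only on $r$ and $K$, and not on indices or
other deterministic parameters. This relation is preserved by conditional
expectation, by averaging over parameters, by sums of a power of $\log n$ many
terms, and by maxima of polynomially many terms. Bounds for a fixed number of
factors can be multiplied. By Markov's inequality, $\xi\prec t$ implies
$|\xi|\le C(\log n)^bt$ outside an event of probability $n^{-r}$. ``With high
probability'' means outside an event of probability at most $1/n$.

We use Burkholder's inequality in the form
$\|\sum\Delta_i\|_r\le Cr(\sum\|\Delta_i\|_r^2)^{1/2}$, for martingale
differences $\Delta_i$ and $r\ge2$. Part (ii) of the next lemma is a moment
version of an argument of Bousquet, Klochkov and Zhivotovskiy (2020).

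\begin{lemma}\label{lem:sums}
Consider functions of independent variables $\xi_1,\ldots,\xi_n$. A superscript
$(j)$ indicates a function that does not depend on $\xi_j$.

(i) If $T-T^{(j)}\prec t$ for all $j\in I$, then
$T-\E(T\mid\xi_j,\,j\notin I)\prec t\sqrt{|I|}$.

(ii) Suppose $\E(\zeta_i\mid\xi_j,\,j\ne i)=0$, $\zeta_i\prec1$, and
$\zeta_i-\zeta_i^{(j)}\prec n^{-1/2}$ for $j\ne i$. Then
$\sum_i\zeta_i\prec\sqrt n$.
\end{lemma}

\begin{proof}
(i) Reveal the variables in $I$ one at a time. The $j$th martingale difference
of $T$ equals that of $T-T^{(j)}$, so it is $\prec t$. Apply Burkholder's
inequality.

(ii) For $0\le s\le S=\lceil\log_2n\rceil$, let $I_s(i)$ be the dyadic block of
$2^s$ indices that contains $i$. Put
$\zeta_{i,s}=\E(\zeta_i\mid\xi_i,\ \xi_j,\,j\notin I_s(i))$, so that
$\zeta_{i,0}=\zeta_i$. The $\zeta_{i,S}$ are independent and centered, and their
sum is $\prec\sqrt n$. By (i), $\zeta_{i,s}-\zeta_{i,s+1}\prec2^{s/2}n^{-1/2}$.
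Within one block of level $s$, these differences are independent and centered
given the variables outside the block. Their sum over the block is thus
$\prec2^sn^{-1/2}$. There are at most $2n/2^s$ blocks at level $s$, and there are
$S$ levels.
\end{proof}

Let $L=\lceil\log n\rceil$. For a deterministic $z\in\mathbb C^n$ with
$\max|z_i|\le2$, define $A(z)=n^{-1}\sum_iz_iA_i$. Apply Bernstein's inequality
and a net argument to its real and imaginary parts. For small $c$ this gives
\begin{equation}\label{eq:rho}
\bigl\|\,\|A(z)\|\,\bigr\|_r\le\rho:=CK^2\sqrt{\frac{D+\log^3n}n}\le\frac18
\qquad(1\le r\le\log^3n).
\end{equation}
In particular $\|A(z)\|^l\prec1$ for $l\le L$. Call $y=A(z)^lu$ a {\em word} if
$0\le l\le L$ and $u$ is a deterministic unit vector. Let $y^{(j)}$ be the same
word with $z_j$ replaced by zero. With $A_0$ an independent copy of $A_1$, and
integrating over $A_0$ only, define
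\[
\mathcal T(y_1,y_2,y_3,y_4)=\E_{A_0}\{(y_1^TA_0y_2)(y_3^TA_0y_4)\}.
\]
This form is multilinear, and (A1) bounds it by $C\prod_s|y_s|$.

\begin{lemma}\label{lem:words}
(i) A word $y$ satisfies $|y|\prec1$ and $|y-y^{(j)}|\prec n^{-1/2}$. If $v$ is a
function of the $X_i$ with $i\ne j$, and $|v|\prec1$, then
$v^T(y-y^{(j)})\prec n^{-1}$.

(ii) For any four words, possibly with different $z$,
$\mathcal T(y_1,\ldots,y_4)-\E\mathcal T(y_1,\ldots,y_4)\prec n^{-1/2}$.
\end{lemma}

\begin{proof}
(i) Let $A=A(z)$ and $B=A-z_jA_j/n$. By (A1) we have $|X_j|^2\prec n$, and
$v^TX_j\prec1$ for every $v$ as in the statement. For $s\le L$,
\[
X_j^TA^su=X_j^TB^su+\frac{z_j}n\sum_{t<s}X_j^TA^t(X_jX_j^T-I)B^{s-1-t}u\prec1 ,
\]
because $X_j^TA^tX_j/n\prec1$ and $B$ is independent of $X_j$. Next,
\[
y-y^{(j)}=\frac{z_j}n\sum_{s<l}
\bigl\{B^sX_j\,(X_j^TA^{l-1-s}u)-B^sA^{l-1-s}u\bigr\}.
\]
The claims follow from $|B^sX_j|\prec\sqrt n$ and $v^TB^sX_j\prec1$.

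(ii) Write $y_s=y_s^{(j)}+(y_s-y_s^{(j)})$ and expand. A term with exactly one
difference has the form $v^T(y_s-y_s^{(j)})$ with $v$ as in (i), so it is
$\prec n^{-1}$. A term with two or more differences is $\prec n^{-1}$ by the norm
bound in (i). Apply Lemma \ref{lem:sums}(i).
\end{proof}

We need two known facts about $W\sim N(0,V)$ in $\R^p$ and a rectangle $R$.
Distances are measured in the maximum norm.

(G1) (Nazarov's inequality; see Chernozhukov, Chetverikov and Kato 2017.) If
$\min_aV_{aa}\ge\lambda$, then
$P\{{\rm dist}(W,\partial R)\le t\}\le Ct\sqrt{\log(2p)/\lambda}$.

(G2) (Anderson, Hall and Titterington 1998; Fang and Koike 2021, Lemma 2.2.)
Suppose $V\ge\tau^2I$ and let $f(x)=P(x+W\in R)$. For $k\le3$, the sum
$\|\nabla^kf(x)\|_1$ of the absolute values of all partial derivatives of order
$k$ is at most $C(\log2p)^{k/2}\tau^{-k}$. (The references treat $V=\tau^2I$, and
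the general case follows by convolution.)

The proof of the next lemma adapts the recursion of Bolthausen (1982) to
rectangles.

\begin{lemma}\label{lem:clt}
Let $\Delta_1,\ldots,\Delta_n\in\R^p$, $p\le n^2$, be martingale differences with
conditional covariances $V_i$. Let $\lambda=(\log n)^{-2}$. Suppose that
\[
\|\Delta_i\|_{\max}\prec n^{-1/2},\qquad\|V_i-\E V_i\|_{\max}\prec n^{-3/2},
\qquad\E V_i\ge\lambda I/n .
\]
Then $\delta:=\sup_R\bigl|P(\sum_i\Delta_i\in R)-P\{N(0,\sum_i\E V_i)\in R\}\bigr|
\le r_n$.
\end{lemma}

\begin{proof}
Fix an integer $t_0\in[1,n]$. No constant below depends on $t_0$. Let
$t_i=t_0+n-i$ and $S_i=\sum_{j\le i}\Delta_j$. Take independent vectors
$g_0\sim N(0,\lambda t_0I/n)$ and $g_i\sim N(0,\E V_i)$. Put
$N_i=g_0+\sum_{j>i}g_j$ and $f_i(x)=P(x+N_i\in R)$. The covariance of $N_i$ is at
least $\tau_i^2I$ with $\tau_i^2=\lambda t_i/n$. By (G2),
$\|\nabla^kf_i\|_1\prec(n/t_i)^{k/2}$.

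The maximum norms of $N_i$, $\Delta_i$, $g_i$ and $S_n-S_{i-1}$ are all
$\prec\sqrt{t_i/n}$. So they are at most $s_i=C(\log n)^b\sqrt{t_i/n}$ outside an
event of probability $n^{-40}$. Write $N_i$ as $\tau_i\xi$ plus an independent
vector, with $\xi$ standard Normal. A third partial derivative of $f_i$ equals
$\tau_i^{-3}\E[\{1_R(x+N_i)-1_R(x)\}h(\xi)]$ for a Hermite polynomial $h$ of degree
three. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{eq:local}
\|\nabla^3f_i(x)\|_1\le1\qquad\text{if }{\rm dist}(x,\partial R)>s_i .
\end{equation}

Now telescope:
\[
P(S_n+g_0\in R)-P(N_0\in R)=\sum_i\E\{f_i(S_{i-1}+\Delta_i)-f_i(S_{i-1}+g_i)\}.
\]
Expand each term about $S_{i-1}$. The first order terms vanish. The second order
term is $\frac12\E\langle\nabla^2f_i(S_{i-1}),V_i-\E V_i\rangle\prec n^{-1/2}/t_i$.
Outside the exceptional event, the third derivative is evaluated within $2s_i$ of
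$S_n$. By (\ref{eq:local}) its norm is at most one unless
${\rm dist}(S_n,\partial R)\le3s_i$. This strip is covered by the difference of two
rectangles, so by (G1) it has probability at most $2\delta+C(\log n)^b\sqrt{t_i/n}$.
The third order term is therefore
\[
\prec n^{-3/2}+t_i^{-3/2}\bigl(\delta+\sqrt{t_i/n}\bigr).
\]
The sum of all the terms is $\prec n^{-1/2}+\delta t_0^{-1/2}$. Since
$\|g_0\|_{\max}\prec\sqrt{t_0/n}$, we can remove $g_0$ by enlarging or shrinking $R$
and using (G1). This yields
\[
\delta\le C(\log n)^b\bigl(\delta t_0^{-1/2}+\sqrt{t_0/n}\bigr).
\]
Choose $t_0=\lceil4C^2(\log n)^{2b}\rceil$ and solve for $\delta$.
\end{proof}

\subsection{Berry-Esseen Bounds}

\begin{theorem}\label{thm:be}
Assume (A1), $D\le c(K)n$ and $n\ge n_0(K)$. Let $\eta\in[0,1]$ satisfy
$\lambda_{\min}(\Gamma)+\eta^2\ge(\log n)^{-2}$, which is always true for
$\eta=1/\log n$. There is a deterministic matrix $\Gamma_n\ge\Gamma$, with
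$\|\Gamma_n-\Gamma\|_{\max}\le C(D+\log^3n)/n$, such that
\[
\sup_R\Bigl|P\{\sqrt n(\hat\theta-\theta)\in R\}
-P\{N(0,\Gamma_n+\eta^2I)\in R\}\Bigr|\le\frac{C(\log n)^b}{\sqrt n}.
\]
The supremum is over all rectangles in $\R^p$, $C$ depends only on $K$, and $b$ is
an absolute constant.
\end{theorem}

\begin{proof}
Now let $w=(w_1,\ldots,w_n)$ and $\overline w=n^{-1}\sum w_i$. Define
\[
g_a(E)=\sum_{l=1}^L(-1)^{l-1}\tr(J_aE^l),\qquad h_a=g_a(A(w)),\qquad
F_a=\E_wh_a,\qquad\Gamma_n=n\Cov(F).
\]

{\em Step 1: one replicate.} For $1\le l\le L$, the variable $u_j^TA(w)^lu_k$ has
mean zero by (\ref{eq:zero}). Apply Lemma \ref{lem:words}(i) conditionally on $w$,
and then Lemma \ref{lem:sums}(i) to the independent pairs $(w_i,X_i)$. This gives
\begin{equation}\label{eq:small}
u_j^TA(w)^lu_k\prec n^{-1/2},\qquad\text{and hence}\qquad h_a\prec n^{-1/2}.
\end{equation}
We have $\sum_i\pi_iX_iX_i^T=I+A(w)/\overline w$. The Schur complement of its upper
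left entry is the weighted covariance of the standardized data. Therefore
\[
\rho_{jk}:=\frac{\Omega^*_{jk}}{\sqrt{\Omega_{jj}\Omega_{kk}}}
=u_j^T\{I+A(w)/\overline w\}^{-1}u_k .
\]
Now $\overline w-1\prec n^{-1/2}$. By (\ref{eq:rho}), outside an event of probability
$n^{-10}$ we have $\|A(w)/\overline w\|\le1/3$. The Neumann series beyond order $L$
then contributes $O(1/n)$. Also $|\overline w^{-l}-1|\le r_n$ for $l\le L$. With
(\ref{eq:small}) this gives
\[
\rho_{jk}-u_j^Tu_k=\sum_{l=1}^L(-1)^lu_j^TA(w)^lu_k+O(r_n^2)=O(r_n).
\]
Expand $\theta^*_{jk}=-\rho_{jk}/(\sqrt{\rho_{jj}}\sqrt{\rho_{kk}})$ to first order
about $\rho_{jj}=\rho_{kk}=1$ and $\rho_{jk}=-\theta_{jk}$. With high probability, for
all pairs and all $n$ replicates,
\begin{equation}\label{eq:expand}
\theta^{*t}_a-\theta_a=h_a^t+O(r_n^2),
\end{equation}
where $h^t$ is the value of $h$ in replicate $t$.

{\em Step 2: averaging.} Given the data, the $h^t$ are iid with mean $F$. By
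(\ref{eq:small}) and Burkholder's inequality, $n^{-1}\sum_th^t_a-F_a\prec n^{-1}$. By
(\ref{eq:w}), $F$ is real and is affine in each $A_i$. So with high probability
\begin{equation}\label{eq:F}
\|\sqrt n(\hat\theta-\theta)-\sqrt nF-\eta\xi\|_{\max}\le r_n .
\end{equation}

{\em Step 3: the martingale.} Because $F$ is affine in each $A_i$, we obtain
$\E(F\mid X_1,\ldots,X_i)$ by setting $A_j=0$ for $j>i$. Let $w_{<i}$ be $w$ with the
entries from $i$ onward replaced by zero. By (\ref{eq:w}), $\sqrt nF=\sum_i\Delta_i$
with martingale differences
\[
\Delta_{i,a}=n^{-1/2}Q_{i,a}[A_i],\qquad Q_{i,a}[H]=\E_w\,g_a'(A(w_{<i}))[H].
\]
Here the derivative is
\begin{equation}\label{eq:deriv}
g_a'(A(z))[H]=\sum_{r+s<L}(-1)^{r+s}\tr\{J_aA(z)^rHA(z)^s\}.
\end{equation}
Since $A(z)^T=A(z)$, this is a combination of at most $4L^2$ terms $y^THy'$, where $y$
and $y'$ are words and the coefficients are bounded by one. The words in $Q_i$ do not
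involve $X_i$, so $\Delta_{i,a}\prec n^{-1/2}$.

Let $V_i$ be the conditional covariance of $\Delta_i$. An entry of $nV_i$ is an average,
over two independent weight vectors, of combinations of $O(L^4)$ terms
$\mathcal T(y_1,\ldots,y_4)$. Lemma \ref{lem:words}(ii) gives
$\|V_i-\E V_i\|_{\max}\prec n^{-3/2}$. By (\ref{eq:zero}), $\E Q_{i,a}[H]=\tr(J_aH)$.
Since $Q_i$ is independent of $A_i$,
\[
n\,\E V_i=\Gamma+\Cov\{(Q_i-\E Q_i)[A_i]\}\ge\Gamma .
\]
The variable $(Q_{i,a}-\E Q_{i,a})[A_i]$ consists of the terms of (\ref{eq:deriv}) with
$r+s\ge1$. By (\ref{eq:rho}) its $L^2$ norm is at most
$C\sum_{l\ge2}l\rho^{l-1}\le C\rho$. As $\Gamma_n=\sum_i\E V_i$, this proves the claims
about $\Gamma_n$.

{\em Step 4: conclusion.} Write $\xi=n^{-1/2}\sum_i\xi_i$ with iid standard Normal
$\xi_i$. The differences $\Delta_i+\eta\xi_i/\sqrt n$ satisfy the conditions of Lemma
\ref{lem:clt}. This proves the bound for $\sqrt nF+\eta\xi$. The result follows from
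(\ref{eq:F}) and (G1).
\end{proof}

\subsection{The Bootstrap}

When $D$ is proportional to $n$, the matrix $\Gamma_n$ need not be close to $\Gamma$. The
replicates estimate $\Gamma_n$ itself, including its higher order part.

\begin{theorem}\label{thm:boot}
Under the conditions of Theorem \ref{thm:be}, $\|\hat\Gamma-\Gamma_n\|_{\max}\le r_n$ with
high probability, and
\[
\sup_{0<\alpha<1}\bigl|P(\theta\in\mathcal R)-(1-\alpha)\bigr|
\le\frac{C(\log n)^b}{\sqrt n}.
\]
With high probability, every side of $\mathcal R$ has length at most
$C\sqrt{\log(D/\alpha)/n}$.
\end{theorem}

\begin{proof}
Fix pairs $a,a'$ and let $N=n(F_aF_{a'}-\E_w[h_ah_{a'}])$. By (\ref{eq:small}) and
Burkholder's inequality, $\sum_th^t_ah^t_{a'}-n\E_w[h_ah_{a'}]\prec n^{-1/2}$. Combine this
with (\ref{eq:expand}) and Step 2 of the previous proof. We get
$\tilde\Gamma_{aa'}=N+O(r_n)$ with high probability, for all $a,a'$ at once. By
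(\ref{eq:zero}), $\E F=0$ and $\E[h_ah_{a'}]=0$. Hence $\E N=(\Gamma_n)_{aa'}$.

We next show that $N-\E N\prec n^{-1/2}$. Reveal the weights one at a time, and apply the
second identity in (\ref{eq:w}) to the conditional means of $h_a$ and $h_{a'}$ at each step.
This gives
\[
N=\E_{w,w'}\ \frac1n\sum_{i=1}^ng_a'(A(z^i))[A_i]\ g_{a'}'(A(\tilde z^i))[A_i],
\]
where $w'$ is an independent copy of $w$ and
\[
z^i=(w_1,\ldots,w_{i-1},0,w_{i+1},\ldots,w_n),\qquad
\tilde z^i=(w_1,\ldots,w_{i-1},0,w'_{i+1},\ldots,w'_n).
\]
Fix $w$ and $w'$. By (\ref{eq:deriv}), the average over $i$ is a combination of $O(L^4)$
averages of products $(y_{i1}^TA_iy_{i2})(y_{i3}^TA_iy_{i4})$, in which the words $y_{is}$ do
not involve $X_i$. Write such a product as $\mathcal T(y_{i1},\ldots,y_{i4})+\zeta_i$.

The first part deviates from its mean by $\prec n^{-1/2}$, by Lemma \ref{lem:words}(ii). The
second part is centered given the $X_j$ with $j\ne i$, and $\zeta_i\prec1$. Replacing each
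$y_{is}$ by $y_{is}^{(j)}$ changes $\zeta_i$ by $\prec n^{-1/2}$, by (A1) and the norm bound in
Lemma \ref{lem:words}(i). So $n^{-1}\sum\zeta_i\prec n^{-1/2}$ by Lemma \ref{lem:sums}(ii).
Averaging over $w,w'$ proves the claim. Since $\Gamma_n$ is positive semidefinite, we conclude
that $\|\hat\Gamma-\Gamma_n\|_{\max}\le2\|\tilde\Gamma-\Gamma_n\|_{\max}\le r_n$ with high
probability.

Let $e_a^2=(\Gamma_n)_{aa}+\eta^2$, which lies in $[(\log n)^{-2},C]$. Let $V_0$ and $V_1$ be
the correlation matrices of $\Gamma_n+\eta^2I$ and $\hat\Gamma+\eta^2I$. With high probability
$\hat e_a/e_a=1+O(r_n)$ and $\|V_1-V_0\|_{\max}\le r_n$. Also $V_0\ge c(\log n)^{-2}I$.

Put $V_t=(1-t)V_0+tV_1$. By the heat equation and (G2), the derivative in $t$ of
$P\{N(0,V_t)\in R\}$ is at most $r_n/(1-t)$ in absolute value. Integrate up to $t=1-1/n$.
Vectors with covariances $V_{1-1/n}$ and $V_1$ can be coupled to within $\prec n^{-1/2}$, so (G1)
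covers the remaining interval. Thus $N(0,V_0)$ and $N(0,V_1)$ agree on rectangles up to $r_n$.

Let $H$ be the distribution function of the maximum norm of $N(0,V_0)$. We have shown that,
with high probability, $Z_\alpha$ lies between the $1-\alpha-r_n$ and $1-\alpha+r_n$ quantiles
of $H$. By Theorem \ref{thm:be} and (G1), the distribution function of
$\max_a\sqrt n|\hat\theta_a-\theta_a|/\hat e_a$ is uniformly within $r_n$ of $H$. The coverage
bound follows. Finally, the union bound gives $Z_\alpha\le\sqrt{2\log(D^2/\alpha)}$, and
$\hat e_a\le C$ with high probability.
\end{proof}

\subsection{Comments on the Error Terms}

The error $r_n$ does not depend on $D$, on the conditioning of $\Sigma$, or on the density of
$\Omega$. Its power of $n$ is the classical one for sums of independent variables. We have not
tried to make $b$ small. The dimension enters only through $\Gamma_n$, which approaches $\Gamma$
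entrywise when $D=o(n)$. In that case the bias correction costs nothing to first order.

The replicates take $O(n^2D^2)$ operations and $\tilde\Gamma$ takes $O(nD^4)$. The matrix
$\hat\Gamma$ solves a semidefinite program, and an approximate solution with error $r_n$ is
enough for the proof.

\subsection{Back To Graphs}

Join $j$ and $k$ in $\hat G$ when the corresponding side of $\mathcal R$ excludes zero. By
Theorem \ref{thm:boot}, for all $D\le c(K)n$ and with probability at least $1-\alpha-r_n$,
\[
\Bigl\{a:\ |\theta_a|>C\sqrt{\log(D/\alpha)/n}\Bigr\}\subset\hat G\subset G .
\]
This proves (\ref{eq:goal}). By Remark \ref{rem:width}, the range of $D$ cannot be enlarged
except through the constant $c(K)$.

\section{The High Dimensional Case}\label{sec:high}

Beyond the proportional range we return to a single edge and to the class $\mathcal P$. Fix
$\alpha\le1/4$. Let $W_n$ be the smallest worst-case expected length of an interval for
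$\theta_{12}$ that has coverage $1-\alpha$ on $\mathcal P$.

\begin{corollary}
There are $c,C>0$, depending only on $\alpha$ and $\overline\lambda/\underline\lambda$, such that
for $m\ge C$ and every $D\ge2$,
\[
c\exp\Bigl(-\frac{C\log m}{\log(2+D/m)}\Bigr)\le W_n\le
C\exp\Bigl(-\frac{c\log m}{\log(2+D/m)}\Bigr).
\]
If $D\le cm$, then $cm^{-1/2}\le W_n\le Cm^{-1/2}$.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem \ref{thm:four}(i) and Chebyshev's inequality. For $D\ge Cm$
the lower bound is Remark \ref{rem:width}. For any $D$, consider $N(0,I)$ and the Normal law that
differs from it by a correlation $cm^{-1/2}$ between the first two coordinates. For
$\lceil6m\rceil$ observations their Kullback-Leibler divergence is $O(c^2)$. Step 5 of the proof
of Theorem \ref{thm:lower} and the argument of Remark \ref{rem:width} then give
$W_n\ge cm^{-1/2}$. This implies the displayed lower bound when $D\le Cm$.
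\end{proof}

For fixed $\kappa$, consistent intervals therefore exist exactly when $D\le n^{1+o(1)}$. In
particular, once both eigenvalue bounds are fixed, the squared length does not obey a lower bound
of the form $C/(n-D+1)$, as in WKR, for $D$ close to $n$.

\section{Conclusion}\label{sec:conclusion}

Under a sub-Gaussian condition alone, a partial correlation graph can be estimated with nearly
exact error control and root-$n$ resolution for all dimensions up to a constant multiple of the
sample size. No method can do this beyond another constant multiple.

Several questions remain. We have not determined the critical value of $D/n$ or the best power of
$\log n$. Our simultaneous results use (A1), and we do not know whether finitely many moments
suffice for them in the full range $D\le cn$. When $\Gamma$ is nearly singular we add a vanishing
amount of noise, and recent results for sums of independent vectors suggest that this may be
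avoidable. Finally, we have not studied the method numerically.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, N. H., Hall, P. and Titterington, D. M. (1998). Edgeworth expansions in
very-high-dimensional problems. {\em J. Statist. Plann. Inference} 70.

Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems.
{\em Ann. Probab.} 10.

Bousquet, O., Klochkov, Y. and Zhivotovskiy, N. (2020). Sharper bounds for uniformly stable
algorithms. {\em Conference on Learning Theory}.

Cattaneo, M. D., Jansson, M. and Newey, W. K. (2018). Inference in linear regression models with
many covariates and heteroscedasticity. {\em J. Amer. Statist. Assoc.} 113.

Chang, W. and Kuchibhotla, A. K. (2026). Sharp debiasing for smooth functional estimation in
Banach spaces. arXiv:2604.01470.

Chang, W., Kuchibhotla, A. K. and Rinaldo, A. (2023). Inference for projection parameters in
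linear regression: beyond $d=o(n^{1/2})$. arXiv:2307.00795.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Detailed proof of Nazarov's inequality.
arXiv:1711.10696.

Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian
approximations over rectangles without covariance restrictions. arXiv:2611.21474.

Chernozhukov, V., Chetverikov, D. and Koike, Y. (2023). Nearly optimal central limit theorem and
bootstrap approximations in high dimensions. {\em Ann. Appl. Probab.} 33.

Fang, X. and Koike, Y. (2021). High-dimensional central limit theorems by Stein's method.
{\em Ann. Appl. Probab.} 31.

Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime.
arXiv:1805.01626.

Kuchibhotla, A. K., Rinaldo, A. and Wasserman, L. (2020). Berry-Esseen bounds for projection
parameters and partial correlations with increasing dimension. arXiv:2007.09751.

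Ledoux, M. (2001). {\em The Concentration of Measure Phenomenon}. American Mathematical Society.

Liu, N., Li, C., Gu, Y. and Liu, L. (2026). Stabilized higher-order influence functions:
statistical theory of a class of bilinear forms. arXiv:2607.04743.

Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near
$1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

Lu, J. (2026). Optimal linear functional estimation for proportionally high-dimensional linear
models. arXiv:2610.06875.

Mammen, E. (1993). Bootstrap and wild bootstrap for high dimensional linear models.
{\em Ann. Statist.} 21.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions
and minimax estimation of nonlinear functionals. {\em IMS Collections} 2.

Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with
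application to measurement error models. {\em Comm. Statist. Theory Methods} 18.

Stefanski, L. A. and Cook, J. R. (1995). Simulation-extrapolation: the measurement error
jackknife. {\em J. Amer. Statist. Assoc.} 90.

Su, Z.-Y. and Sun, X. (2026). Optimal high-dimensional martingale CLTs over rectangles.
arXiv:2611.27929.

Szeg\H{o}, G. (1924). \"Uber eine Eigenschaft der Exponentialreihe.
{\em Sitzungsber. Berl. Math. Ges.} 23.

Vershynin, R. (2010). Introduction to the non-asymptotic analysis of random matrices.
arXiv:1011.3027.

Wasserman, L., Kolar, M. and Rinaldo, A. (2013). Estimating undirected graphs under weak
assumptions. arXiv:1309.6933.

Zhou, F., Li, P. and Zhang, C.-H. (2021). High-order statistical functional expansion and its
application to some nonsmooth problems. Preprint.

\endgroup
\end{document}
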